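\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rot}{\mathrm{rot}}

\begin{document}

\title{Indefinite Morse $2$-functions on $3$-manifolds,\\ and fold maps with $1$-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniqueness theorem of Gay and Kirby for indefinite Morse $2$-functions on $n$-manifolds requires $n>3$. We treat $n=3$. For closed oriented manifolds we determine the nonempty links which occur as singular sets, and show that two homotopic indefinite Morse $2$-functions with nonempty singular sets are related by regular homotopies and a single local move which creates no extrema. Both results come from a parametric $h$-principle, valid for all $m\ge2$, for maps $X^{m+1}\to Y^m$ whose only singularities are indefinite folds along a prescribed nonempty submanifold.
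\end{abstract}

Let $X^{m+1}$ and $Y^m$ be smooth, compact, connected manifolds. Call $f:X\to Y$ a \emph{saddle map} if every singular point is an indefinite fold, that is, has coordinates in which
$$f(u,w)=(u,\re w^2),\qquad (u,w)\in\R^{m-1}\times\mathbb C .$$
The singular set $L$ is then a submanifold of codimension $2$. A path of saddle maps is a \emph{regular homotopy}, and it moves $L$ by an isotopy. We ask which $L$ occur, when two saddle maps are regularly homotopic, and what happens in families with any number of parameters.

For $m=1$ these are Morse functions on a surface with no maxima or minima. For $m=2$ the generic saddle maps are the indefinite Morse $2$-functions on a $3$-manifold, because in this dimension one branch of every cusp is a definite fold.

Gay and Kirby \cite{GK1,GK2} proved that a map $p:X^n\to\Sigma^2$ of closed oriented manifolds is homotopic to an indefinite Morse $2$-function when $n>2$ and $p_*\pi_1(X)$ has finite index. For $n>3$ they proved that homotopic indefinite Morse $2$-functions are related by regular homotopies and indefinite swallowtail, eye and merge moves; the case $n=4$ was first done by Williams \cite{W}. All three moves involve cusps, so none is available when $n=3$. Nor can we ask for connected fibers when $n=3$, since crossing a fold changes the number of circles in the fiber by one.

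Our first theorem shows that the uniqueness statement fails badly for $n=3$.

\begin{theorem}[Existence]\label{T:E}
Let $X^3$ and $\Sigma^2$ be closed, connected and oriented, and let $L\subset X$ be a nonempty link. A map $p:X\to\Sigma$ is homotopic to an indefinite Morse $2$-function with singular set $L$ if and only if $p_*\pi_1(X)$ has finite index in $\pi_1(\Sigma)$ and $[L]=0$ in $H_1(X;\Z/2)$.
\end{theorem}

Without control of $L$ this is due to Saeki \cite{S06,S17} for $\Sigma=S^2$ and to Gay and Kirby in general. With definite folds allowed, the possible singular sets were found by Saeki \cite{S95}; Kato \cite{Kato} gives explicit constructions for maps $S^3\to\R^2$.

So a new move is needed. The \emph{monkey move} has the local model
$$f_s(u,w)=\bigl(u,\re(w^3-3(u+is)w)\bigr),\qquad |s|\le\epsilon .$$
The singular set is $\{w^2=u+is\}$, and it consists of indefinite folds except for a monkey saddle at the origin when $s=0$. For small $\epsilon$ the homotopy can be cut off inside a ball. It changes $L$ by a band surgery. Every $f_s$ is an open map, so no local extremum ever appears over a curve in the range.

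\begin{theorem}[Uniqueness]\label{T:U}
With $X^3$ and $\Sigma^2$ as above, any two homotopic indefinite Morse $2$-functions $X\to\Sigma$ with nonempty singular sets are related by regular homotopies and finitely many monkey moves.
\end{theorem}

The move is a slice of the unfolding of the elliptic umbilic, a singularity which Gay and Kirby use to remove definite folds. Circles of multiple saddles, and homotopies between particular maps $S^3\to S^2$ which have them, are studied in \cite{NHSK}.

Our main result lies behind both theorems, and also says exactly when no move is needed. It holds for all $m\ge2$, without orientations, and with boundary. If there is a boundary, all maps satisfy $f^{-1}(\partial Y)=\partial X$ and agree near $\partial X$ with a fixed product $f_\partial\times\mathrm{id}$, where $f_\partial:\partial X\to\partial Y$ is a saddle map.

A \emph{formal saddle map} with singular set $L$ is a bundle map $F:TX\to TY$ which is fiberwise surjective off $L$, and which near $L\cup\partial X$ is the differential of a saddle map with singular set $L$. It is \emph{genuine} if it is a differential everywhere. Lift the underlying map $f$ to the covering $\tilde Y\to Y$ which corresponds to $f_*\pi_1(X)$. We call $F$ \emph{admissible} if this covering is finite and the lift takes $\partial X$ onto $\partial\tilde Y$. A genuine saddle map is admissible, because its lift is open with compact image and hence is onto.

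\begin{theorem}[$h$-principle]\label{T:H}
Let $m\ge2$, $L\ne\emptyset$ and $k\ge0$. Let $F_t$, $t\in D^k$, be a family of admissible formal saddle maps with singular set $L$, genuine for $t\in\partial D^k$. Then $F_t$ is homotopic rel $\partial D^k$, through such families, to a family of genuine saddle maps with singular set $L$.
\end{theorem}

In other words, the genuine saddle maps with singular set $L$ have the weak homotopy type of the admissible formal ones. In particular, two saddle maps with nonempty singular sets are regularly homotopic if and only if, after an isotopy of $X$, they have the same singular set and are formally homotopic. The hypothesis $L\neq\emptyset$ is needed: a constant map $S^3\to S^2$ is covered by a fiberwise surjection but is not homotopic to a circle bundle.

The closest earlier result is Eliashberg's theorem on maps with prescribed folds \cite{E}, which needs folds of every index, the definite ones included. For equal dimensions there is a parametric theory due to Eliashberg and Mishachev \cite{EM2}. Our basic deformation is a higher dimensional form of moving a branch point along twin paths (a Schiffer variation), as in \cite{CDF}. The idea of reducing an $h$-principle on a closed manifold to a statement about adding collars is taken from the delooping method of Kupers \cite{K}. The way we make disjoint choices over a parameter space is modeled on \cite[Section 6]{GRW}.

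We use Phillips' theorem \cite{P} in its relative parametric form \cite[Section 7.2]{EM1}. Let $V$ be a manifold without boundary and $K$ a closed subpolyhedron such that no component of $V-K$ has compact closure. Suppose a compact family of fiberwise surjections $TV\to TY$ consists of differentials near $K$, and also for the parameters in a subcomplex. Then it can be deformed to a family of differentials of submersions, with no change near $K$ or for those parameters.

\medskip
Here are our conventions. For a family, ``near $A$'' means on a neighborhood of $A$ independent of the parameter. \emph{Vertical} means tangent to the fibers. Give $Y$ a metric which is a product near $\partial Y$. A \emph{ball} in $Y$ is a small, hence convex, closed metric ball which is either disjoint from $\partial Y$ or centered on it. Its interior and its \emph{edge} (frontier) are taken in $Y$. A \emph{plate} is a section $\sigma:D\to X-L$ of $f$ over a ball. Near a plate $f$ is a product projection, so the plate has two sides and nearby points have a height.

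Since $\dim X\ge3$, arcs lying over immersed curves in $Y$ can be made embedded, disjoint from each other and disjoint from given graphs, by perturbing the curves and their lifts. We do this without comment. The one exception is that two lifts of the same curve must be kept apart by hand at equal parameter values.

Apart from isotopies of $X$, our regular homotopies come from one construction. Let $\pi:Z^{m+1}\to Y$ be a submersion and $q:U\to Z$ a double cover branched along a submanifold $\Lambda$ with no vertical tangent. Then $\pi q$ is a saddle map with singular set $q^{-1}(\Lambda)$, since $\pi$ immerses $\Lambda$ and the normal Hessian has the form $\re(aw^2)$ with $a\ne0$. Now suppose that $U\subset X$ is open and $f|_U=\pi q$. If $\theta_s$ is a compactly supported isotopy of $Z$ and $\theta_s(\Lambda)$ never has a vertical tangent, then
\begin{equation}\label{E:push}
f_s=\pi\,\theta_s\, q\ \text{ on } U,\qquad f_s=f\ \text{ elsewhere}
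\end{equation}
is a regular homotopy with constant singular set.

A \emph{twin arc} is an embedded arc $\gamma:[-1,1]\to X-\partial X$ which meets $L$ only at $\gamma(0)$, is given near that point by $\gamma(s)=(0,s)$ in fold coordinates, and satisfies $f\gamma(s)=c(s^2)$ for an immersed path $c:[0,1]\to Y$. Thus its two halves lift the same path.

Near a twin arc we always have $f=\pi q$. To see this, extend $c$ to an immersion $\pi(u,z)$ of a neighborhood of $0\times[0,1]\subset\R^{m-1}\times\R$, agreeing near the origin with the fold chart on $Y$. Regard $\pi$ as a submersion of a thin neighborhood $Z$ of the segment $J=\{u=y=0,\ 0\le z\le1\}$ in $(u,z,y)$-space. Define $q$ by $z+iy=w^2$ near $\gamma(0)$. Continue it along each half of $\gamma$, taking for $y$ a function which vanishes on $\gamma$ and has nonzero vertical derivative.

The hypersurface $\Pi=\{y=0\}$ is transverse to the fibers. It contains $J$ and the \emph{slit} $H=\{y=0,\ z\le0\}$, whose boundary is $\Lambda$. Over $Z-H$ the cover has two sheets $s_\pm:Z-H\to U$, one for each half of $\gamma$, and they are interchanged across $H$. Any compactly supported isotopy of $H$ within $\Pi$ can be used in \eqref{E:push}.

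Saddle maps obey a maximum principle, so to enlarge the image of a piece of $X$ we must borrow a sheet from somewhere else. A \emph{reservoir} for $f$ is a nonempty union $T$ of finitely many disjoint plates $\sigma_i:D_i\to X-L$ and finitely many twin arcs, such that:
\begin{enumerate}
\item each twin arc joins the edges of two different plates, which are then called \emph{adjacent}, and except at its ends it misses the plates and the other twin arcs;
\item the edge of each $D_i$ is covered by the interiors of the $D_j$ with $\sigma_j$ adjacent to $\sigma_i$.
\end{enumerate}
Here $f$ need only be defined near $T$. A finite disjoint union of reservoirs is a reservoir. By compactness there is a $\delta>0$ such that the $2\delta$-neighborhood of any point of $D_i$ lies in the interior of some $D_j$, with $\sigma_j$ equal or adjacent to $\sigma_i$.

We first prove Theorem~\ref{T:H} in the presence of a fixed reservoir $T$. Attach a short vertical arc $W$ to a regular interior point of one of its twin arcs, and put $T^+=T\cup W$. Choose a small closed $(m+1)$-disk $C=\{\rho\le7\}$ in $X-(T\cup L\cup\partial X)$, with radial coordinate $\rho$, such that $W\cap C$ is a radial segment from $\rho=7$ to $\rho=1/2$. Let $M=X-\{\rho<1\}$. Suppose $f$ is given near $T^+$, and also as a submersion near the shell $C\cap M$. Let $\mathcal E(r)$ be the set of saddle maps $M\to Y$ with singular set $L$ which equal $f$ near $T^+$ and near $\{\rho\le r\}$.

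\begin{lemma}\label{L:collar}
Let $1<r<r'<7$. Every family $g_t\in\mathcal E(r)$, $t\in D^k$, which lies in $\mathcal E(r')$ for $t\in\partial D^k$ can be deformed in $\mathcal E(r)$, rel $\partial D^k$, into $\mathcal E(r')$.
\end{lemma}

\noindent\textbf{Proof:}
As usual, it is enough that the boundary values stay in the smaller set during the deformation. Enlarge $\{\rho\le r\}$ to $\{\rho\le r'\}$ by finitely many small bumps, through domains whose boundaries are $C^1$-close to round spheres. It suffices to treat one bump $A'\subset A$, with $\mathcal E(A')$ and $\mathcal E(A)$ defined in the same way.

Suppose the bump is near a point where the fiber is transverse to the round sphere, as it is along $W$. Then a vertical isotopy $\phi_s$ pushes $A$ inward onto $A'$, preserving $f$ and $W$, and $g_t\phi_s$ is the required deformation.

Otherwise the bump lies in a coordinate box $Q$, disjoint from $T^+$, with $\operatorname{diam}f(Q)<\delta$, in which
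$$f(u,z,y)=(u,z),\qquad A'=\{z\le v'(u,y)\},\qquad A=\{z\le v(u,y)\}.$$
Here $(u,y)\in[-1,1]^m$, the function $v-v'\ge0$ is supported in the open cube, and both graphs miss the top and bottom of $Q$. Make $g_t$ radially constant near $\partial D^k$. Choose $\mu:D^k\to[0,1]$ equal to $1$ on $\partial D^k$, with $g_t\in\mathcal E(A)$ on its support. Let $A_t$ be the domain given by $v_t=v'+\mu(t)(v-v')$.

All $g_t$ equal $f$ on a neighborhood $N$ of $A'\cup T^+$, and on $Q\cap\{z\le v_t+3\epsilon\}$ for small $\epsilon$. Let
$$\Gamma_t=\{z=v_t(u,y)+\epsilon+\eta(y)\},$$
where $|\eta|<\epsilon$ and $\eta'(0)$ is so large that $\Gamma_t$ is transverse to the fibers along $y=0$. Near $\partial Q$ this graph is independent of $t$, and we may assume that it lies in $N$ there. We shall move a slit onto $\Gamma_t$, so that a path crossing $\Gamma_t$ enters a complete copy of $Q$. Fix a point $x\in\Gamma_t$ with $y=0$ in the interior of the face $u_1=-1$.

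\emph{Step 1: finding the copy.} We make a regular homotopy of $f$ supported in $N-(A\cup T^+\cup Q)$, and hence of all the $g_t$ at once. Afterwards there will be a box $Q'$ over $f(Q)$ and a twin arc $\gamma$ from $x$ to $\partial Q'$, both in $N-(A\cup T^+)$, with $\gamma$ meeting $Q\cup Q'$ only at its ends.

Note first that if $\sigma_i,\sigma_j$ are adjacent and $b\in D_i\cap D_j-\partial Y$, then there are twin arcs disjoint from $T^+$, arbitrarily close to $T$, which end over $b$ on prescribed sides of $\sigma_i$ and $\sigma_j$. Indeed, displace the given twin arc, moving its midpoint along $L$, and stop it just short of the plates. Lead each end around the edge of its plate if necessary, with the other end following at constant height. Then continue over a path in the convex set $D_i\cap D_j$. Call these arcs \emph{connectors}.

Take a plate $\sigma_i$ in the component of $T$ which meets $W$, and a point $b_0\notin\partial Y$ on the edge of $D_i$. Choose an adjacent $\sigma_{j_0}$ such that the interior of $D_{j_0}$ contains the $2\delta$-neighborhood of $b_0$, and take a connector over $b_0$. Prolong its end near $\sigma_i$ by a nowhere vertical arc $\alpha\subset N-(A\cup T^+\cup L)$. This arc follows $T$ to $W$, follows $W$ to $\partial A$, runs just outside $\partial A$, and first meets $Q$ at $x$. We let it arrive transversely to $\partial Q$, within a slight extension of $\Gamma_t$. We must now lift $c=f\alpha$ starting from the other end of the connector.

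Divide $c$ at points $b_0,b_1,\dots$ into pieces of diameter less than $\delta$. Choose plates $\sigma_{j_0},\sigma_{j_1},\dots$, each equal or adjacent to the one before, such that the interior of $D_{j_l}$ contains the $2\delta$-neighborhood of $b_l$. Lift the piece which starts at $b_l$ at a small nonzero height over $\sigma_{j_l}$. Wherever the plate changes, let the two lifts end at the two ends of a connector. Let the first lift descend at once, so that everything after that is closer to $T$ than $\alpha$ is; this keeps the lifts apart from $\alpha$. The last plate covers $f(Q)$. Let the last lift end at a smaller height than any other arc has over $f(Q)$, and let $Q'$ be a thin box at that height.

It remains to close the gaps where the plate changes. In the space $Z$ belonging to the connector at such a gap, the two lifts fit together to a lift $\zeta$ of $c$ through the end of $J$. Perturb $\zeta$ to be smooth and transverse to $\Pi$. Push $H$ along $J$ past this point, by an isotopy $\theta_s$ supported so close to $J$ that nothing else is disturbed, and apply \eqref{E:push}. Now $\zeta$ crosses $\theta_1(H)$ once. So $\theta_1^{-1}\zeta$ lifts to an arc which passes from one sheet to the other, and for the new map this arc lies over $c$ and closes the gap. This produces $\gamma$.

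\emph{Step 2: moving the slit.} Extend the double cover belonging to $\gamma$ over the boxes, so that $Z$ is a neighborhood of $J\cup Q$, the sheet $s_+$ is the identity on $Q$, and $s_-(Q)=Q'$. (We may have to reverse the vertical coordinate of $Q'$.) Both $\Pi$ and $\Gamma_t$ are transverse to the fibers at $x$. We can therefore tilt $\Pi$ near its end, keeping it transverse, so that it joins $\Gamma_t$ in a smooth hypersurface $\Pi_t$.

Push $H$ within $\Pi_t$ along $J$ and into $\Gamma_t$, staying close to $y=0$, until it meets $\Gamma_t$ in a set $\{y^2\le a(u)\}$. Here $0$ is a regular value of $a$, and $a>0$ on the $u$-projection of the support of $v-v'$. Then increase $a$ on a compact subset of $\{a>0\}$ until the interior of the slit contains the part of $\Gamma_t$ over that support. The boundary of the slit never has a vertical tangent. Along $J$ and near $y=0$ this is because $\Pi_t$ is transverse to the fibers, and elsewhere it is because $y$ is locally a function of $u$ on the boundary.

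Extend this to an isotopy $\theta_{t,s}$ of $Z$ supported close to $\Pi_t$. Over its support $g_t=f$ on both sheets. So \eqref{E:push} gives a regular homotopy $g_{t,s}$ of $g_t$, fixed near $A_t\cup T^+$.

\emph{Step 3: passing through the slit.} Define $e_t$ on a thin neighborhood of $A$ to be the identity outside $Q$, and in $Q$ to be $s_+\theta_{t,1}^{-1}$ below $\Gamma_t$ and $s_-\theta_{t,1}^{-1}$ above $\Gamma_t$. The neighborhood meets $\Gamma_t$ only in the interior of $\theta_{t,1}(H)$, so these formulas fit together to an embedding. It is the identity near $A_t$, and $g_{t,1}e_t=f$.

Compress $A$ in the $z$-direction into a small neighborhood of $A_t$, and then expand it again through $e_t$. This is an isotopy from the inclusion to $e_t$, fixed near $A_t$, whose moving part misses $L\cup T^+$. Extend it to an isotopy $\phi_{t,s}$ of $M$ fixed near $A_t\cup L\cup T^+$. Then $g_{t,s}$ followed by $g_{t,1}\phi_{t,s}$ stays in $\mathcal E(A_t)$ and ends in $\mathcal E(A)$. Since $A_t=A$ for $t\in\partial D^k$, we are done. $\Box$

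\medskip
Now let the map on the shell vary. If $h$ is a submersion near $C\cap M$ which equals $f$ near $W$, define $\mathcal E_h(r)$ using $h$ on the shell and $f$ near $T^+$.

\begin{lemma}\label{L:ext}
Let $h_{t,s}$, $(t,s)\in D^k\times[0,1]$, be a family of such submersions, and let $g_t\in\mathcal E_{h_{t,0}}(2)$. After inserting pauses in the parameter $s$, there is a family $g_{t,s}\in\mathcal E_{h_{t,s}}(2)$ with $g_{t,0}=g_t$.
\end{lemma}

\noindent\textbf{Proof:}
Fix a small $\epsilon>0$. If $h'$ is close enough to $h$, then $h'=h\psi$ on $\{3/2\le\rho\le6\}$, where $\psi$ is a diffeomorphism supported in the shell, equal to the identity near $W$, and changing $\rho$ by less than $\epsilon$. (Solve for $\psi$ along transversals to the fibers and cut off. This is smooth in parameters, and $\psi=\mathrm{id}$ when $h'=h$.) Composing with $\psi$, and using $h'$ near the inner boundary, carries $\mathcal E_h(r)$ into $\mathcal E_{h'}(r-\epsilon)$ for $2\le r\le5$. Call this \emph{transport}. Its inverse has the same property.

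We claim that any family $g_t\in\mathcal E_{h_t}(2)$ can be deformed, within these sets, into $\mathcal E_{h_t}(4)$. It lies in $\mathcal E_{h_t}(2+\kappa)$ for some $\kappa\in(0,1)$. Take $\epsilon<\kappa/(2k+2)$, and triangulate $D^k$ so finely that over each simplex we can transport to one $h$. Over the $j$-skeleton we construct a deformation within $\mathcal E_{h_t}(2+\kappa-2j\epsilon)$ which ends in $\mathcal E_{h_t}(5-2j\epsilon)$. For $j=0$ this is Lemma~\ref{L:collar}. To extend over a simplex $\Delta$, transport, apply Lemma~\ref{L:collar} to the disk $\Delta\cup(\partial\Delta\times[0,1])$, and transport back. This proves the claim.

Now divide $[0,1]$ into intervals, depending only on $h_{t,s}$, over which transport is defined. At the start of each interval, pause and use the claim to reach $\mathcal E_{h_{t,s}}(4)$. Then transport across the interval. $\Box$

\begin{lemma}\label{L:fixed}
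Theorem~\ref{T:H} holds if all $F_t$ equal $df$ near a reservoir $T$ for $f$, and the homotopy can then be taken fixed near $T$.
\end{lemma}

\noindent\textbf{Proof:}
Choose $W$ and $C$ where $F_t=df$. We use Phillips' theorem three times, always rel $T^+$ and rel $\partial D^k$. The complement of $T^+$ and of a thin neighborhood of $L\cup\partial X$ is connected. So we can first make $F_t$ genuine outside a tiny neighborhood of the center of $C$. Write $F_t=dg_t$ on $M$.

Next, near $C$ there is a homotopy of fiberwise surjections $G_{t,s}$ from $F_t$ to the differential of a submersion. Finally, apply the theorem on an open shell with parameters $(t,s)$, and cut off near the center. This deforms $G_{t,s}$ rel $\partial(D^k\times[0,1])$ so that $G_{t,s}=dh_{t,s}$ near $C\cap M$.

Lemma~\ref{L:ext} gives $g_{t,s}$. Use $G_{t,s}$ on $\{\rho\le2\}$ and $dg_{t,s}$ on $M$. This is a homotopy of formal saddle maps which starts at $F_t$, is fixed near $T$, and is genuine when $s=1$ or $t\in\partial D^k$. A homotopy rel $\partial D^k$ follows as usual. $\Box$

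\medskip
It remains to find reservoirs. Call a family $T_t$ of reservoirs for $f_t$ \emph{steady} if $T_t=\psi_t(T)$ for a family of diffeomorphisms $\psi_t$, fixed near $L\cup\partial X$, with $f_t\psi_t$ independent of $t$ near $T$.

\begin{lemma}\label{L:genuine}
Let $f_t$ be saddle maps with singular set $L$, parametrized by a closed manifold $P$, which all agree on an open set $B\subset X-\partial X$ meeting $L$. Let $K$ be a finite disjoint union of plates common to all $f_t$, and $G$ a finite graph which meets every fiber of every $f_t$ in a finite set. Then there are finitely many steady families of reservoirs, defined over closed sets whose interiors cover $P$, such that for each $t$ the reservoirs are disjoint from each other and from $K\cup G$.
\end{lemma}

\noindent\textbf{Proof:}
There is a number $n_0$ such that, for every small $r$, each of $Y$, $P$ and $Y\times P$ is covered by the interiors of balls of radius $r$ (or products of two such), divided into $n_0$ \emph{colors} with the sets of each color disjoint. Indeed, if we take a net of centers, each ball meets a bounded number of others.

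An \emph{obstacle} is a finite collection of families of plates and graphs, each defined over a compact subset of $P$, such that different plates with the same $t$ are disjoint and the graphs meet fibers in finite sets. We shall show that, given an obstacle, there are finitely many steady families of reservoirs which avoid it, whose parameter sets have interiors covering $P$, and whose union with it is again an obstacle. This suffices. Starting with $K\cup G$, apply it $n_0$ times. Then take a fine colored cover of $P$, and over each ball of color $l$ use one family from round $l$.

We need an observation which is clear from the local models. If $S$ is a finite disjoint union of plates, there is an $\epsilon>0$, stable under perturbation, such that every component of every fiber in $X-(L\cup S)$ contains a point at distance at least $\epsilon$ from $L\cup S$. By compactness this has two consequences.
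\begin{enumerate}
\item[(a)] Each such fiber has finitely many components. Local sections through one point of each component meet all components of all nearby fibers, also for nearby $t$.
\item[(b)] Every smooth path in $Y$ lifts to $X-(L\cup S)$ from any starting point over its initial point.
\end{enumerate}
For (b), slide vertically to a point at distance at least $\epsilon$, advance by a definite amount along a local section, and repeat. Each slide takes place in a product neighborhood, so it can be spread out to give a smooth lift. The same argument makes the lift avoid another given lift of the path in $X-(L\cup S)$, which over the parameter interval is just one more section.

\emph{The plates.} Let $X_t$ be the complement of $L$ and of the plates of the obstacle at $t$. Over each point of $Y\times P$ choose local sections as in (a) for $X_t$, disjoint from each other and from the obstacle. Near $\partial X$ take them independent of $t$. Pass to a finite cover by compact neighborhoods. Do this $n_0$ times, each time also avoiding all sections from the earlier rounds, which exclude only finitely many points of each fiber. Take a fine colored cover of $Y\times P$, and over each set of color $l$ use the sections of one neighborhood from round $l$. We get disjoint families of \emph{new} plates, all of the same radius.

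Fix $t_0$, and let $\sigma_i$ be the new plates whose parameter balls contain $t_0$ in their interiors. The interiors of the $\sigma_i$ meet every component of every fiber in $X_{t_0}$. Let $S$ consist of the $\sigma_i$ and the plates of the obstacle at $t_0$.

\emph{The twin arcs.} Let $b$ be on the edge of $D_i$. Start with a short twin arc in $B$. Prolong one half in $X-(L\cup S)$ to a point $x$ just beside $\sigma_i(b)$. By (b) the other half can follow, and it ends at some $x'\ne x$ over $b$. Follow the fiber in $X_{t_0}$ from $x'$, in a suitable direction, to the first point $\sigma_j(b)$ which is interior to one of our plates. Then $j\ne i$.

If this vertical segment misses $x$, slide $x'$ along it until it is just beside $\sigma_j(b)$. If it contains $x$, slide $x$ there instead, and slide $x'$ to the old position of $x$. On the way, plates are met only at their edges. We go around each of them by a small excursion in $Y$, with the other end following.

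The two ends now lie beside $\sigma_i(b)$ and $\sigma_j(b)$. Since the radii are equal and $D_i\ne D_j$, the edge of $D_i$ is not contained in $D_j$. Since $m\ge2$, the edge is connected, even after removing $\partial Y$. So we can continue over a path in this edge, inside $D_j$, to a point of the edge of $D_j$ off $\partial Y$, and land on the two plates there. After smoothing, and pushing off $\partial X$, this is a twin arc from $\sigma_i$ to $\sigma_j$, and $b$ is interior to $D_j$.

By compactness of the edges, finitely many such arcs complete the $\sigma_i$ to a reservoir which avoids the obstacle. The $f_t$ are submersions off $L$ and agree on $B$ and near $\partial X$. So for $t$ near $t_0$ this reservoir extends to a steady family, and after a vertical correction its plates are the given families of new plates. Finitely many $t_0$ suffice. $\Box$

\begin{lemma}\label{L:formal}
Let $F$ be an admissible formal saddle map, genuine on an open set $B\subset X-\partial X$ meeting $L$. Then there is a reservoir $T_*$ for a saddle map $f_*$ defined near $T_*$, with the following properties. It meets $L$ only in $B$. The union $K$ of its plates which meet $\partial X$ lies in a prescribed collar. Near $T_*$, $F$ is homotopic to $df_*$ by a homotopy fixed near $L\cup K$.
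\end{lemma}

\noindent\textbf{Proof:}
Work with the lift to the compact manifold $\tilde Y$. Apply the construction of plates in Lemma~\ref{L:genuine} to the surjection $\partial X\to\partial\tilde Y$. This gives disjoint plates in the collar, over balls whose interiors cover $\partial\tilde Y$. Complete these to a finite cover of $\tilde Y$ by interiors of balls $D_i$ of the same radius. Embed the added balls disjointly in $X-L$, and let $f_*$ be a product projection near each of them. The space of surjections $\R^{m+1}\to\R^m$ is homotopy equivalent to $SO(m+1)$, which is connected, so we can homotope $F$ to $df_*$ near these plates.

Suppose the edge of $D_i$ meets the interior of $D_j$. As before, the two edges meet at some $b\notin\partial\tilde Y$. Take a short twin arc in $B$, and extend its image to an immersed path $c$ ending at $b$. The fundamental group of the complement of $L$ and the plates maps onto $\pi_1(\tilde Y)$. So the two halves extend to disjoint arcs ending at $\sigma_i(b)$ and $\sigma_j(b)$, which lie over $c$ near their ends and whose images are homotopic to $c$ rel ends.

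Along each arc, homotope $F$ rel ends so that it covers $c$ and takes the tangent vector to $c'$. This is possible because the surjections with this property form a copy of $SO(m)$, up to homotopy, and the pair $(SO(m+1),SO(m))$ is $1$-connected for $m\ge2$. Along the arc, $F$ is now the $1$-jet of a submersion $f_*$, and near the arc it is homotopic to $df_*$ by linear interpolation. Do this for all such pairs $i,j$, and project to $Y$. $\Box$

\medskip
\noindent\textbf{Proof of the $h$-principle, Theorem~\ref{T:H}:}
Choose fold coordinates at one interior point of $L$, smoothly in $t\in D^k$. After composing with families of diffeomorphisms of $(X,L)$ and of $Y$, we may then assume that all $F_t$ agree on a neighborhood $B$ of that point. We may also assume that $F_t=df_{t/|t|}$ for $|t|\ge1/2$.

Apply Lemma~\ref{L:formal} to $F_0$. Since $D^k$ is contractible, the whole family $F_t$ is homotopic to $df_*$ near $T_*$. This remains true if $T_*$ and $f_*$ are moved by an isotopy fixed near $L\cup K\cup\partial X$. Shrinking the plates other than $K$, such an isotopy can bring $T_*$ into any neighborhood of $K\cup G$, for a fixed finite graph $G$. By jet transversality we may assume that no edge of $G$ has infinite order contact with a fiber of any $f_t$, $t\in\partial D^k$. Then $G$ meets these fibers in finite sets.

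Lemma~\ref{L:genuine}, with $P=\partial D^k$, now gives steady families of reservoirs over $\{|t|\ge1/2\}$ which miss $K\cup G$. Move $T_*$ off all of them. Carry out the homotopy to $df_*$, cut off in a thin neighborhood of $T_*$, completely for $|t|\le3/4$ and not at all for $|t|=1$. Now $D^k$ is covered by the interiors of finitely many sets, each carrying a steady family of reservoirs, and the reservoirs at each $t$ are disjoint.

Triangulate $D^k$ so that each simplex $\Delta$ lies in one of these sets. For $t\in\Delta$, let $T_{\Delta,t}$ be the union of the reservoirs which are defined over all of $\Delta$. It is a steady family, by isotopy extension, and it can only grow on passing to a face. We construct the homotopy over successive skeleta, constant over $\partial D^k$, and fixed near $T_{\Delta,t}$ over $\Delta$. To extend it over $\Delta$, pull back by $\psi_t$ to make the reservoir constant, and apply Lemma~\ref{L:fixed} to the disk $\Delta\cup(\partial\Delta\times[0,1])$. $\Box$

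\medskip
We shall use one addendum, for $k=0$ and $m=2$. If $F$ is already genuine near a closed $3$-disk which meets $L$ in two unknotted arcs, then the homotopy can be fixed there. Indeed, choose $B$, $T_*$ and $C$ off the disk, and add the disk to the fixed set in the first use of Phillips' theorem. All other changes take place near $T^+\cup C$.

\medskip
\noindent\textbf{Proof of existence, Theorem~\ref{T:E}:}
Let $E=p^*T\Sigma$. Both $TX$ and $E\oplus\R$ are trivial. So, up to homotopy, a fiberwise surjection $TX\to E$ off $L$ is a map $\Phi:X-L\to SO(3)$.

The germ of a saddle map along an oriented component of $L$ is described, up to homotopy, by two fields. One is the unit tangent $\tau\in E$ to its image. The other is the normal line $\lambda$ on which the Hessian is most positive. Any $\lambda$ can be realized, and a kink in the image adds one turn to $\tau$. In the normal direction of angle $\theta$, the gradient of the Hessian form has angle $2\arg\lambda-\theta$. Hence $\Phi$ represents the generator of $\pi_1(SO(3))$ on each meridian. Its class on a longitude changes when $\tau$ gets an extra turn, and also when $\lambda$ gets an extra half turn.

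If a saddle map exists, the index is finite, and $\Phi$ gives a class in $H^1(X-L;\Z/2)$ which is nonzero on every meridian. Such a class exists exactly when $[L]=0$ mod $2$. Conversely, given such a class, choose a germ along $L$ and add kinks until $\Phi$ agrees with the class on the longitudes. Since $\pi_2(SO(3))=0$, $\Phi$ extends over $X-L$, and Theorem~\ref{T:H} gives a saddle map. A perturbation makes it generic, and a small isotopy restores $L$. $\Box$

\medskip
\noindent\textbf{Proof of uniqueness, Theorem~\ref{T:U}:}
It is enough to connect the two differentials by formal homotopies, isotopies of $X$, and monkey moves made in $3$-disks where the formal map is genuine, with all the links nonempty. For then the addendum replaces the formal map just before each move by a genuine one which contains the same disk, and the case $k=1$ of Theorem~\ref{T:H} supplies regular homotopies between the moves.

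Every band surgery on $L$ can be realized in this formal sense. Embed the model along the band, with either orientation. Homotope $F$ to the model near the two arcs of $L$. The remaining obstruction lies in $\pi_1(SO(3))$, along the core of the band, and spinning $\tau$ once at one foot of the band changes it.

A sequence of moves traces a surface $S\subset X\times[0,1]$. The pair of lines $\{\lambda,\lambda^\perp\}$ does not depend on the orientation of $L$, and is defined in the normal bundle of $S$ except at the moves. In the model, $S=\{\xi=0\}$ with $\xi=u+is-w^2$, and the Hessian is a positive multiple of $\re(d\xi^2/w)$. So $\lambda$ makes half a turn around each move. The sense of this turn, which we call the \emph{sign} of the move, is reversed with the orientation of the embedding, so we may choose it freely.

Each of our two links bounds a connected surface, and cutting this surface down to a disk is a sequence of band surgeries. So we may assume that both formal maps have the same small unknot $L$ as singular set. Let $\tw$ be the number of half turns of $\lambda$, and $\rot$ the number of turns of $\tau$, measured in a $3$-disk containing $L$. These numbers determine the germ up to homotopy. The parity of $\tw+\rot$ is fixed, since a longitude bounds a disk in $X-L$. If a sequence of moves returns to $L$, its trace closes up to a surface $S\subset X\times S^1$, whose normal Euler number satisfies
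\begin{equation}\label{E:euler}
2e(S)=(\text{sum of the signs})\pm(\text{change in }\tw).
\end{equation}
We use two local operations which return to $L$.

\begin{enumerate}
\item (crosscap) One half-twisted band adds a standard $RP^2$ to the trace, with $e=2$ or $e=-2$ as we please. By \eqref{E:euler} it changes the parity of $\tw$.

\item (handle) Split a small round circle off $L$ by a flat band, turn the circle over, and rejoin it by the same band. The lines normal to the planes of the curves form a normal line field on the trace, so $e=0$. By choosing the signs we change $\tw$ by $0$, $2$ or $-2$. We can also change $\rot$ by any even number. Indeed, before the first move, spin $\tau$ by a turn and $\lambda$ by a half turn at one foot of the band. This leaves the obstruction along the band unchanged and transfers one turn of $\tau$ to the circle. Since the circle is rejoined with its orientation reversed, the final value of $\rot$ changes by $2$.
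\end{enumerate}

With these we make the two germs along $L$ equal, and then the two underlying maps. The formal maps are now $F$ and $F\circ g$, for an automorphism $g:(X,L)\to(SO(3),1)$ of $TX$. The first obstruction to contracting $g$ is a class $a(g)\in H^1(X,L;\Z/2)=H^1(X;\Z/2)$. If it vanishes, the only other obstruction is the degree $d(g)$ of the lift of $g$ to $S^3$. We show that moves can change both.

Suppose some sequence of moves takes $F$ to $F\circ g$. Let $V$ be the bundle over $X\times S^1$ obtained from $TX$ by clutching with $g$. The formal maps give a bundle map $\mathcal F:V\to E$ which drops rank transversely along $S$; here $E$ is again pulled back from $T\Sigma$, so $E\oplus\R$ is trivial. Thus $S$ is dual mod $2$ to $w_2(V)$, which is the product of $a(g)$ with the generator of $H^1(S^1;\Z/2)$.

Add a generic linear form to $\mathcal F$ to get a map $V\to E\oplus\R$. Its points of corank $2$, counted with signs, give $\pm p_1(V)$, by the classical description of the Pontrjagin class. They are also the zeros on $S$ of a section of $(\ker\mathcal F)^*$, and this bundle differs from the normal bundle $\mathrm{Hom}(\ker\mathcal F,\operatorname{coker}\mathcal F)$ only by tensoring with a real line bundle. So $e(S)=\pm p_1(V)$, and
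\begin{equation}\label{E:degree}
e(S)=\pm4\,d(g)\quad\text{when } a(g)=0 .
\end{equation}

Now take a closed connected surface in $X$ dual to a given class in $H^1(X;\Z/2)$. Sweep $L$ across it, through the level sets of a Morse function with one minimum and one maximum, and restore the germ by crosscaps and handles. This changes $a$ by the given class, so we may assume $a=0$. Two crosscaps with the same $e$, followed by handles which restore the germ, keep $a=0$, and by \eqref{E:degree} they change $d$ by $1$ or $-1$ as we please. So we can also make $d=0$. $\Box$

\medskip
We end with an example in which the moves are forced although nothing changes near the singular set. In any homotopy class of finite index, take a formal saddle map $F$ whose singular set is a small unknot. For each $d\in\Z$ choose $g_d$ with $a(g_d)=0$ and degree $d$, and use Theorem~\ref{T:H} to realize $F\circ g_d$ by an indefinite Morse $2$-function $p_d$. The $p_d$ are all homotopic, with the same singular set and the same $\tw$ and $\rot$. By \eqref{E:euler} and \eqref{E:degree}, the signs in any sequence of moves from $p_0$ to $p_d$ add up to $\pm8d$. On the other hand, $2|d|$ crosscaps and $3|d|$ handles, with all signs equal, take $p_0$ to $p_d$. So the least number of monkey moves from $p_0$ to $p_d$ is exactly $8|d|$.

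\end{document}
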